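\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\title{Reducibility and order of the flex divisor\\
 of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
 We prove that the flex divisor of a generic polarized K3 surface of degree $2d$ is reducible for every $d\geq3$, which answers a question of Alexeev and Engel. We also prove that, for every $d\geq2$, it has a component of multiplicity one whose order as a constant cycle curve is exactly $2d$. In particular, the curve of hyperflexes of a generic quartic surface has order $4$.
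\end{abstract}

\section{Introduction}
Let $X$ be a complex K3 surface, and let $L$ be a primitive ample line bundle on $X$ with $L^{2}=2d$. A point $p\in X$ is called a flex point if it is the only base point of some pencil in $|L|$. For a generic $(X,L)$, the flex points form a divisor $R$, which is called the flex divisor. If $d=1$, then $R$ is the ramification curve of the double cover $X\rightarrow\mathbf{P}^{2}$. If $d=2$, then $R$ is the curve of hyperflexes, where a line meets the quartic surface with multiplicity $4$. This curve was studied by Welters \cite{w} and Huybrechts \cite[Proposition~8.8]{h1}, and it is irreducible of geometric genus $201$. Following a suggestion of Voisin, Alexeev and Engel \cite{ae} introduced $R$ in every degree, as a canonical divisor with which to compactify the moduli space. They proved that
$$
R\in\Bigl|\frac{(2d)!\,(2d+1)!}{d!^{2}\,(d+1)!^{2}}L\Bigr|,
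$$
and they asked whether $R$ is irreducible for a generic $(X,L)$ \cite[Question~2.12]{ae}. We show that the answer is negative in all the remaining degrees: the support of $R$ is reducible for every $d\geq3$ (Theorem~\ref{red}). We do not determine the number of the components or their genera.

The components of $R$ are constant cycle curves. Let $c_{X}\in\CH_{0}(X)$ be the Beauville-Voisin class \cite{bv}, and let $C\subset X$ be an integral curve with the generic point $\eta$. Huybrechts \cite{h1} calls $C$ a constant cycle curve of order $m$ if
\begin{equation}\label{ka}
 \kappa_{C}=[\eta]-c_{X}\in\CH_{0}(X_{\mathbf{C}(C)})
\end{equation}
is a torsion element of order $m$. He proved that the curve of hyperflexes of a generic quartic surface has order at most $4$ \cite[\S8]{h1}, without determining the order. Huang \cite{hu} computed the orders of elliptic constant cycle curves on Kummer surfaces, and showed that every positive integer occurs on these special surfaces. We prove that, for a generic $(X,L)$ with $d\geq2$, the divisor $R$ has a component of multiplicity one and of order exactly $2d$ (Theorem~\ref{ord}). Hence the bound of Huybrechts is attained (Corollary~\ref{qu}). Here and below, generic means belonging to a dense Zariski open subset of the moduli space.

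As in the construction of rational curves by Bogomolov and Mumford \cite{mm}, we start from a special K3 surface on which $L$ decomposes. We take $L=\mathcal{O}_{X}(B+E)$, where $|E|$ is an elliptic pencil. The pencil $B+|E|$ has the base curve $B$, and when $X$ is deformed, this curve breaks into $2d$ points, whose limit position is given by a linear formula. If $B$ is rational, then $B$ is a limit of a part of the flex divisor, and a period of the resulting component is $\frac{1}{2d}$ times the period of the class of $B$. This gives the order. If $B$ is elliptic, then the points $p\in B$ with $dp\in|L\vert_{B}|$ give another component. To distinguish the two components, we use that $dp$ is a theta characteristic on a nonsingular member of the pencil. Its parity is invariant under deformations by the argument of Mumford \cite{m}; the same invariant separates components of the strata of abelian differentials \cite{kz}.

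The paper is arranged as follows. In Section~\ref{fp}, we recall the definition of $R$ and introduce the parity. In Section~\ref{bc}, we compute the limits of base schemes at a pencil with a base curve. In Section~\ref{rc}, we apply this to a rational base curve and obtain the component of multiplicity one. In Section~\ref{ec}, we treat an elliptic base curve and prove the reducibility. In Section~\ref{pe}, we compute the period and the order.

\section{Varieties of flex pencils}\label{fp}
We fix $d\geq2$ and set $n=2d$. The moduli space of primitively polarized K3 surfaces of degree $n$ is irreducible of dimension $19$. We refer to \cite{h2} for the standard facts on K3 surfaces. Let $T$ be the dense open subset consisting of the nonsingular $(X,L)$ such that no pencil in $|L|$ has a base curve. It contains all the surfaces of Picard number one.

Let $G$ be the Grassmannian variety of $2$-dimensional subspaces of $H^{0}(X,L)\simeq\mathbf{C}^{d+2}$. For $(X,L)\in T$, the base scheme of a pencil defines a morphism
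$$
\iota:G\longrightarrow X^{[n]}
$$
to the Hilbert scheme of points. Let $P\subset X^{[n]}$ be the variety of subschemes supported at one point, and let $\pi:P\rightarrow X$ be the support map. We set
$$
Y=\iota^{-1}(P),\qquad \phi=\pi\circ\iota:Y\longrightarrow X.
$$
\begin{theorem}[Alexeev-Engel \cite{ae}, Lemma~2.9 with its proof, and Proposition~2.11]\label{aet}
 The scheme $Y$ is of pure dimension $1$, the morphism $\phi$ is finite, and the divisors $R=\phi_{*}[Y]$ form a flat family over $T$.
\end{theorem}
This divisor $R$ is the flex divisor. If a component $C$ of $R$ has multiplicity one, then exactly one component of $Y$ lies over $C$, and it is birational to $C$.

We fix a dense Zariski open subset $T_{0}\subset T$ which carries a universal family and has the following property. After a finite \'{e}tale base change, the irreducible components of $R$ form distinct families with constant multiplicities, and their normalizations form smooth proper families. Our theorems will be proved for all $(X,L)\in T_{0}$.

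Let $P^{\circ}\subset P$ be the open subset of subschemes isomorphic to $\mathrm{Spec}\,\mathbf{C}[x]/(x^{n})$. Let $\omega$ be a nonzero holomorphic $2$-form on $X$, and let $\omega^{[n]}$ be the holomorphic $2$-form on $X^{[n]}$ induced by $\sum_{i}\mathrm{pr}_{i}^{*}\omega$ \cite{b}.
\begin{lemma}\label{ch}
 Let $X$ be any K3 surface.
 \begin{enumerate}
  \item $P^{\circ}$ is nonsingular of codimension $n-1$ in $X^{[n]}$, and it varies in a smooth family when $X$ does.
  \item For a nonsingular curve $B\subset X$, the symmetric product $B^{(n)}\subset X^{[n]}$ intersects $P^{\circ}$ transversally along the curve $\varDelta_{B}=\{np\mid p\in B\}$.
  \item $\omega^{[n]}\vert_{P^{\circ}}=n\,\pi^{*}\omega$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $(x,y)$ be local coordinates such that $x$ generates the maximal ideal of $Z\in P^{\circ}$. A chart of $X^{[n]}$ at $Z$ is given by the ideals $(c(x),\,y-b(x))$, where $c$ is monic of degree $n$ and $b=\sum_{j<n}b_{j}x^{j}$. In this chart, $P^{\circ}$ is defined by the condition that $c=(x-a)^{n}$ for some $a$. The same description holds in a family. If $B=\{y=0\}$, then $B^{(n)}=\{b=0\}$. This proves 1 and 2.

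 For 3, we choose the coordinates so that $\omega=dx\wedge dy$. If $x_{1},\dots,x_{n}$ are the roots of $c$, then
 $$
 \omega^{[n]}=\sum_{j<n}d\Bigl(\frac{x_{1}^{j+1}+\dots+x_{n}^{j+1}}{j+1}\Bigr)\wedge db_{j},
 $$
 and its restriction to $P^{\circ}$ is $n\,da\wedge d(b(a))$.
\end{proof}

Now let $L$ be any ample line bundle with $L^{2}=n$. For $Z\in P^{\circ}$, we denote by $Z'\subset Z$ the unique subscheme of length $d$, and we set
$$
\delta(Z)=h^{1}(X,I_{Z'}\otimes L).
$$
We say that $Z$ is self-associated if
\begin{equation}\label{sa}
 h^{0}(X,I_{Z}\otimes L)=2,\qquad h^{1}(X,I_{Z}\otimes L^{\otimes2})=1,
\end{equation}
and the symmetric form
\begin{equation}\label{fo}
 H^{0}(L\vert_{Z})\times H^{0}(L\vert_{Z})\longrightarrow H^{0}(L^{\otimes2}\vert_{Z})\longrightarrow H^{1}(X,I_{Z}\otimes L^{\otimes2})
\end{equation}
is nondegenerate. By the Koszul resolution, (\ref{sa}) holds whenever $Z$ is the base scheme of a pencil in $|L|$.
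\begin{lemma}\label{sal}
 A subscheme $Z\in P^{\circ}$ is self-associated in the following cases.
 \begin{enumerate}
  \item $X$ has Picard number one, and $Z$ is the base scheme of a pencil in $|L|$.
  \item $L=\mathcal{O}_{X}(B+E)$ for nonsingular elliptic curves $B$ and $E$, and $Z$ is a divisor on $B$ in the linear system of $L^{\otimes2}\vert_{B}$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $p$ be the support of $Z$. In the first case, let $D$ be a member of the pencil which is nonsingular at $p$. In the second case, let $D=B$. Here $\deg L\vert_{B}=d<n$, so $h^{0}(I_{Z}\otimes L)=h^{0}(\mathcal{O}_{X}(E))=2$.

 In both cases $D$ is integral, $L^{\otimes2}(-D)$ is ample, and there is an exact sequence
 $$
 0\longrightarrow L^{\otimes2}(-D)\longrightarrow I_{Z}\otimes L^{\otimes2}\longrightarrow\omega_{D}\longrightarrow0.
 $$
 Hence $H^{1}(I_{Z}\otimes L^{\otimes2})\simeq H^{1}(\omega_{D})\simeq\mathbf{C}$, and the last map in (\ref{fo}) is the residue at $p$. For a local parameter $x$ on $D$, the form is $(a,b)\mapsto\Res_{p}(ab\,u\,x^{-n}dx)$ with a unit $u$, which is nondegenerate.
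\end{proof}
\begin{proposition}\label{par}
 In a holomorphic family of triples $(X,L,Z)$ over a connected reduced base, with every $Z$ self-associated, the parity of $\delta(Z)$ is constant.
\end{proposition}
\begin{proof}
 Let $U\subset H^{0}(L\vert_{Z})$ be the image of $H^{0}(X,L)$, and let $J$ be the kernel of $H^{0}(L\vert_{Z})\rightarrow H^{0}(L\vert_{Z'})$. Both have dimension $d$, so they form subbundles over the base. They are isotropic for (\ref{fo}), because a product of two elements of $U$ extends to $X$, and a product of two elements of $J$ is zero. Since $H^{1}(X,L)=0$, we have $\dim(U\cap J)=\delta(Z)$. The dimension of the intersection of two maximal isotropic subbundles of an orthogonal bundle of even rank is locally constant modulo $2$ \cite{m}.
\end{proof}
\begin{remark}
 If $D$ is a nonsingular member of a pencil with the base scheme $Z\in P^{\circ}$, then $\mathcal{O}_{D}(dp)$ is a theta characteristic, and $h^{0}(\mathcal{O}_{D}(dp))=1+\delta(Z)$.
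\end{remark}

\section{Pencils with a base curve}\label{bc}
Let $X$ be a K3 surface with an elliptic pencil $|E|$, and let $B\subset X$ be a nonsingular curve of genus $b\in\{0,1\}$ with $(B.E)=d+1-b$. We assume that $L=\mathcal{O}_{X}(B+E)$ is primitive and ample. Then $L^{2}=n$ and $(L.B)=d-1+b$, and the line bundle $M=L(E)\vert_{B}$ has degree $n$.

Let $\beta$ be an equation of $B$, and let $(e_{1},e_{2})$ be a basis of $H^{0}(X,\mathcal{O}_{X}(E))$. We set $W_{0}=\langle\beta e_{1},\beta e_{2}\rangle$, and we choose a complement $N$ of $W_{0}$ in $H^{0}(X,L)$. Since $H^{1}(X,\mathcal{O}_{X}(E))=0$, the restriction gives $N\simeq H^{0}(B,L\vert_{B})$. The Koszul complex of $(e_{1},e_{2})$ on $B$ is
$$
0\longrightarrow\omega_{B}\longrightarrow(L\vert_{B})^{\oplus2}\longrightarrow M\longrightarrow0,
$$
and it gives the exact sequence
\begin{equation}\label{ko}
 0\longrightarrow H^{0}(\omega_{B})\longrightarrow N^{\oplus2}\longrightarrow H^{0}(M)\overset{\lambda}{\longrightarrow}\mathbf{C}\longrightarrow0,
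\end{equation}
where $g=(g_{1},g_{2})\in N^{\oplus2}$ is mapped to $g_{1}e_{2}-g_{2}e_{1}$. Let $H\subset|M|$ be the hyperplane defined by $\lambda$.

In the deformation space of $(X,L)$, the locus where $\mathcal{O}_{X}(B)$ deforms is a nonsingular hypersurface. We take a small disc $S$ through the origin which is transversal to this hypersurface. We choose it generally, so that it is contained neither in the complement of $T_{0}$ nor in any Noether-Lefschetz divisor. Let $s$ be a coordinate on $S$, and let $(\mathcal{X},\mathcal{L})\rightarrow S$ be the family. Then $\mathcal{O}_{X}(B)$ does not extend modulo $s^{2}$, and for all but countably many $s$ the fiber $(X_{s},L_{s})$ belongs to $T_{0}$ and has Picard number one. We call such a value $s$ general. We denote by $\mathcal{P}^{\circ}\subset\mathcal{X}^{[n]}$ the relative versions of $P^{\circ}\subset X^{[n]}$.

Since $H^{1}(X,L)=0$, we can extend $\beta e_{i}$ to a section $f_{i}$ of $\mathcal{L}$. We also extend a basis of $N$, and regard the elements of $N$ as sections of $\mathcal{L}$.
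\begin{proposition}\label{lim}
 There is $h_{0}\in H^{0}(M)$ with $\lambda(h_{0})\neq0$ which has the following property. For $(\sigma,g)\in\mathbf{C}\oplus N^{\oplus2}$, set
 $$
 h(\sigma,g)=\sigma h_{0}+g_{1}e_{2}-g_{2}e_{1}\in H^{0}(M).
 $$
 In a neighborhood of any point $(\epsilon,\sigma,g)$ with $\epsilon=0$ and $h(\sigma,g)\neq0$, there is a holomorphic map to $\mathcal{X}^{[n]}$ whose value is the base scheme of the pencil $\langle f_{1}+\epsilon g_{1},f_{2}+\epsilon g_{2}\rangle$ on $X_{\epsilon\sigma}$ for $\epsilon\neq0$, and is the divisor of $h(\sigma,g)$ on $B$ for $\epsilon=0$.
\end{proposition}
\begin{proof}
 We trivialize the line bundles locally, and extend $\beta$ and $e_{i}$ to functions $\tilde{\beta}$ and $\tilde{e}_{i}$ on $\mathcal{X}$. We write $f_{i}=\tilde{\beta}\tilde{e}_{i}+sa_{i}$, and set
 $$
 h_{0}=(a_{1}e_{2}-a_{2}e_{1})\vert_{B}.
 $$
 A change of $\tilde{\beta}$ adds a multiple of $(e_{1},e_{2})$ to $(a_{1},a_{2})\vert_{X}$, and a change of $\tilde{e}_{i}$ adds a multiple of $\beta$ to $a_{i}\vert_{X}$. Hence $h_{0}$ is a well-defined section of $M$.

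 We set $F_{i}=f_{i}+\epsilon g_{i}$. On the family obtained by $s=\epsilon\sigma$, we have
 $$
 F_{1}\tilde{e}_{2}-F_{2}\tilde{e}_{1}=\epsilon\tilde{h},\qquad
 \tilde{h}=(\sigma a_{1}+g_{1})\tilde{e}_{2}-(\sigma a_{2}+g_{2})\tilde{e}_{1}.
 $$
 At each point of $X$, some $\tilde{e}_{j}$ is a unit. There the ideal $(F_{j},\tilde{h})$ is equal to $(F_{1},F_{2})$ for $\epsilon\neq0$, and it defines the divisor of $h(\sigma,g)$ on $B$ for $\epsilon=0$. This divisor has codimension $2$ in $X$, so the subscheme defined by $(F_{j},\tilde{h})$ is flat over the parameter space. It is therefore the closure of its part over $\epsilon\neq0$, and these local subschemes glue to a finite flat family of length $n$.

 Suppose that $\lambda(h_{0})=0$. By (\ref{ko}), after replacing $f_{i}$ by $f_{i}+sg_{i}$ for a suitable $g$, we may assume that $h_{0}=0$. Then $(a_{1},a_{2})$ is a multiple of $(e_{1},e_{2})$ modulo $(\beta,s)$, so we can change $\tilde{\beta}$ and $\tilde{e}_{i}$ to get $f_{i}\equiv\tilde{\beta}\tilde{e}_{i}$ modulo $s^{2}$. Hence the ideal $(f_{1},f_{2})$ defines a Cartier divisor extending $B$ modulo $s^{2}$. This contradicts the choice of $S$.
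\end{proof}
By setting $\sigma=1$ and $\epsilon=s$, we obtain a holomorphic map
$$
\varPhi:(g,s)\longmapsto\varPhi_{s}(g)\in X_{s}^{[n]}
$$
on a neighborhood of $N^{\oplus2}\times\{0\}$ in $N^{\oplus2}\times S$. We set $\mathcal{Y}=\varPhi^{-1}(\mathcal{P}^{\circ})$.
\begin{corollary}\label{tr}
 The map $\varPhi_{0}$ is a submersion onto $|M|\setminus H$, and it is transversal to $P^{\circ}$. In a neighborhood of its central fiber, $\mathcal{Y}$ is smooth over $S$, and its points over a general $s$ give nonsingular points of the scheme $Y$ for $(X_{s},L_{s})$.
\end{corollary}
\begin{proof}
 The first assertion follows from (\ref{ko}) and $\lambda(h_{0})\neq0$. The subvariety $|M|$ is transversal to $\varDelta_{B}$ in $B^{(n)}$. Indeed, $|M|=B^{(n)}$ if $b=0$. If $b=1$, then $|M|$ is a fiber of the sum map $B^{(n)}\rightarrow\Pic^{n}(B)$, which is \'{e}tale on $\varDelta_{B}$. By Lemma~\ref{ch}, $\varPhi_{0}$ is transversal to $P^{\circ}$. Transversality is an open condition, and $\varPhi_{s}$ factors through $\iota$ for a general $s$, so $\iota$ is also transversal to $P^{\circ}$ at these points.
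\end{proof}

\section{Degeneration to a rational curve}\label{rc}
\begin{theorem}\label{one}
 For a generic $(X,L)$ with $d\geq2$, the flex divisor has a component of multiplicity one.
\end{theorem}
We first construct the special surface. The last condition in the next lemma will be used in Section~\ref{pe}.
\begin{lemma}\label{ex}
 There is a K3 surface $X$ with a nonsingular rational curve $B$ and an elliptic pencil $|E|$ such that $(B.E)=d+1$ and $\Pic(X)=\mathbf{Z}B\oplus\mathbf{Z}E$, and such that the hyperplane $H\subset B^{(n)}$ intersects $\varDelta_{B}$ transversally at some point.
\end{lemma}
\begin{proof}
 We set $m=d+1$, and consider the isogeny
 $$
 A_{1}=\mathbf{C}^{*}/q^{\mathbf{Z}}\longrightarrow A_{2}=\mathbf{C}^{*}/q^{m\mathbf{Z}};\ u\longmapsto u^{m}
 $$
 of degree $m$. Its graph gives a nonsingular rational curve $B\simeq A_{1}/\pm1$ on the Kummer surface of $A_{1}\times A_{2}$. Let $|E|$ be the pencil of fibers of the projection to $A_{2}/\pm1$. Then $(B.E)=m$. The exceptional curve over the origin has the intersection numbers $1$ and $0$ with $B$ and $E$, and the fibration has a section. Hence $\mathbf{Z}B\oplus\mathbf{Z}E$ is a primitive sublattice of the second cohomology.

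 The hyperplane $H$ depends only on the rational function $A_{1}/\pm1\rightarrow A_{2}/\pm1$ of degree $m$, and it varies continuously with this function. As $q\rightarrow0$, the Weierstrass coordinate on the Tate curve tends to $u/(1-u)^{2}$. Hence, in suitable coordinates, the rational function tends to the Chebyshev polynomial $t_{m}(x)$ of the same degree, where $t_{m}(u+u^{-1})=u^{m}+u^{-m}$. For the pencil $\langle1,t_{m}\rangle$, the space $H^{0}(M)$ consists of the polynomials $h(x)$ of degree at most $2d$, and up to a scalar
 $$
 \lambda(h)=-\Res_{x=\infty}\frac{h(x)\,dx}{t_{m}(x)}.
 $$
 Indeed, this functional is nonzero, and it vanishes on $g_{1}+g_{2}t_{m}$ if $\deg g_{i}\leq d-1$. By the substitution $x=u+u^{-1}$, the value $\lambda((x+a)^{2d})$ is the coefficient of $u^{d}$ minus the coefficient of $u^{d+2}$ in $(u+a+u^{-1})^{2d}$. Therefore
 \begin{align*}
  \lambda((x+a)^{2d})
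  &=(d+1)\,(2d)!\sum_{0\leq2j\leq d}\frac{a^{d-2j}}{(d-2j)!\,j!\,(d+j+1)!}\\
  &=\binom{2d}{d}\,a^{d}\ {}_{2}F_{1}\Bigl(-\frac{d}{2},\frac{1-d}{2};d+2;\frac{4}{a^{2}}\Bigr).
 \end{align*}
 This hypergeometric series is a nonconstant polynomial with positive coefficients, so it has a zero different from $0$ and $1$. The zero is simple, because the hypergeometric differential equation is nonsingular there. Hence $H$ and $\varDelta_{B}$ have a transversal intersection point in the limit, and so they do for small $q$.

 Finally we take a very general small deformation of the Kummer surface on which the classes $B$ and $E$ remain algebraic. Its Picard group is $\mathbf{Z}B\oplus\mathbf{Z}E$. The curve $B$ and the pencil $|E|$ deform with it, since their line bundles have no higher cohomology, and the transversal intersection point persists.
\end{proof}
In the rest of this section, $X$ is the surface in Lemma~\ref{ex}. An irreducible curve other than $B$ has nonnegative intersection numbers with $B$ and $E$, hence every effective class is $aB+cE$ with $a,c\geq0$. It follows that $L=\mathcal{O}_{X}(B+E)$ is ample, and that $W_{0}$ is the only pencil in $|L|$ with a base curve.
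\begin{lemma}\label{fin}
 Only finitely many pencils in $|L|$ have their base locus contained in $B$.
\end{lemma}
\begin{proof}
 The base schemes form a finite flat family over $G\setminus\{W_{0}\}$, and the base locus of $W_{0}$ is $B$. Hence the pencils in question form a closed subset of $G$. Suppose that it contains a complete curve $\varGamma$. Since the $(-2)$-curve $B$ can be contracted to a point of a projective surface, there is a complete curve $A\subset X$ disjoint from $B$. Let $\mathcal{W}$ be the tautological subbundle on $G$. The evaluation gives a nowhere vanishing section of $\mathrm{pr}_{1}^{*}\mathcal{W}^{\vee}\otimes\mathrm{pr}_{2}^{*}L$ on $\varGamma\times A$. But the second Chern class of this bundle has degree $\deg(\mathcal{W}^{\vee}\vert_{\varGamma})\cdot(L.A)>0$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{one}]
 We apply Section~\ref{bc} with $b=0$. By (\ref{ko}), the linear map $h:\mathbf{C}\oplus N^{\oplus2}\rightarrow H^{0}(M)$ is an isomorphism, and $\varPhi_{0}$ identifies $N^{\oplus2}$ with $B^{(n)}\setminus H$. By Lemma~\ref{fin}, all but finitely many points $p_{0}\in B$ satisfy the condition
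 \begin{equation}\label{gp}
  np_{0}\notin H,\quad\text{and no pencil on $X$ has the base locus $\{p_{0}\}$}.
 \end{equation}
 We fix such a point, and define $g_{0}$ by $\varPhi_{0}(g_{0})=np_{0}$. By Corollary~\ref{tr}, $\mathcal{Y}$ is a nonsingular surface at $(g_{0},0)$, and it is smooth over $S$ there. The support map $\mathcal{Y}\rightarrow\mathcal{X}$ identifies the central fiber with an open subset of $B$, so it embeds a neighborhood $\mathcal{Y}'$ of $(g_{0},0)$.

 We claim that there is a neighborhood $V$ of $p_{0}$ in $\mathcal{X}$ such that, for $s\neq0$, every pencil on $X_{s}$ whose base locus is one point of $V$ comes from $\mathcal{Y}'$. Let $W_{k}$ be a pencil on $X_{s_{k}}$ with the base locus $\{p_{k}\}$, where $s_{k}\neq0$ and $p_{k}\rightarrow p_{0}$. If a limit of the sequence $W_{k}$ had a finite base scheme, then its base locus would be $\{p_{0}\}$ by flatness. Hence $W_{k}\rightarrow W_{0}$ by (\ref{gp}), and we can write
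 $$
 W_{k}=\langle f_{1}+\epsilon_{k}g_{k,1},\,f_{2}+\epsilon_{k}g_{k,2}\rangle,\qquad s_{k}=\epsilon_{k}\sigma_{k},
 $$
 where $\epsilon_{k}\rightarrow0$ and $(\sigma_{k},g_{k})\in\mathbf{C}\oplus N^{\oplus2}$ has norm one. For any limit $(\sigma,g)$ of $(\sigma_{k},g_{k})$, Proposition~\ref{lim} shows that the divisor of $h(\sigma,g)$ is $np_{0}$. Thus $(\sigma,g)$ is a nonzero multiple of $(1,g_{0})$. Hence $(g_{k}/\sigma_{k},s_{k})\rightarrow(g_{0},0)$, and this point belongs to $\mathcal{Y}'$ for large $k$, because $P^{\circ}$ is open in $P$. This proves the claim.

 Let $s$ be small and general. The image of the fiber $\mathcal{Y}'_{s}$ near $p_{0}$ is a disc in a component $C_{s}$ of the flex divisor of $X_{s}$. By the claim and Corollary~\ref{tr}, the part of $Y$ over this disc is nonsingular, and it is mapped isomorphically onto the disc. Hence $C_{s}$ has multiplicity one. Since $(X_{s},L_{s})\in T_{0}$, the theorem follows.
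\end{proof}
\begin{remark}\label{odd}
 Since $(L.B)=d-1$ and $H^{0}(X,L)\rightarrow H^{0}(B,L\vert_{B})$ is surjective, we have $\delta(np_{0})=0$. By semicontinuity, a general point of the component of $Y$ over $C_{s}$ has a base scheme $Z\in P^{\circ}$ with $\delta(Z)=0$.
\end{remark}

\section{Degeneration to an elliptic curve}\label{ec}
\begin{theorem}\label{red}
 For a generic polarized K3 surface of degree $2d$, the support of the flex divisor is irreducible if and only if $d\leq2$.
\end{theorem}
The condition $d\geq3$ enters through the following lemma.
\begin{lemma}\label{sp}
 Let $d\geq3$, and let $B=\mathbf{C}^{*}/q^{\mathbf{Z}}$ with the origin $o$, where $|q|$ is sufficiently small. Then the divisors $np$ for the $d$-torsion points $p\in B$ span the projective space $|no|$.
\end{lemma}
\begin{proof}
 We identify $H^{0}(B,\mathcal{O}_{B}(no))$ with the space of holomorphic functions $h$ on $\mathbf{C}^{*}$ such that $h(qu)=u^{-n}h(u)$. It is the direct sum of the subspaces $V_{1},\dots,V_{d}$, where $V_{j}$ consists of the Laurent series whose exponents are congruent to $j$ modulo $d$. The coefficients of $u^{j}$ and $u^{j+d}$ give an isomorphism $V_{j}\simeq\mathbf{C}^{2}$. We set
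 $$
 \vartheta(u)=(1-u)\prod_{k\geq1}(1-q^{k}u)(1-q^{k}u^{-1}),\qquad\vartheta(u)^{n}=\sum_{j}c_{j}u^{j}.
 $$
 For $0\leq j\leq n$, the coefficient $c_{j}$ tends to $(-1)^{j}\binom{n}{j}\neq0$ as $q\rightarrow0$. The divisors in the statement are the zeros of
 $$
 h_{\zeta,k}(u)=u^{2k}\,\vartheta(\zeta q^{k/d}u)^{n}\qquad(\zeta^{d}=1,\ k\in\mathbf{Z}).
 $$
 The span of these functions is stable under $u\mapsto\zeta u$, so it contains the $V_{j}$-component of each $h_{1,k}$. This component is a nonzero multiple of
 $$
 (c_{j-2k},\ q^{k}c_{j+d-2k}).
 $$
 We consider its limit in $\mathbf{P}^{1}$ as $q\rightarrow0$. For $k=0$ and $1\leq j\leq d$, both coordinates of the limit are nonzero. For $k=1$ and $2\leq j\leq d$, the limit is $[1:0]$. For $k=-1$ and $j=1$, the limit is $[0:1]$, because $d+3\leq n$. Hence the span contains every $V_{j}$ for small $q$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{red}]
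 For $d=1$, the flex divisor is isomorphic to the nonsingular branch sextic. For $d=2$, it is irreducible by \cite[Proposition~8.8]{h1}. We assume that $d\geq3$.

 Let $X$ be a very general K3 surface with
 $$
 \Pic(X)=\mathbf{Z}B\oplus\mathbf{Z}E,\qquad B^{2}=E^{2}=0,\qquad(B.E)=d.
 $$
 There are no classes of square $-2$, so we may assume that $|B|$ and $|E|$ are elliptic pencils. All their fibers are irreducible, and $L=\mathcal{O}_{X}(B+E)$ is primitive and ample.

 The $j$-invariant of the pencil $|B|$ is not constant. Otherwise all the singular fibers would be cuspidal and $j=0$. The Jacobian fibration would then have an automorphism of order $3$ acting nontrivially on the $2$-form. Its rational transcendental Hodge structure is isomorphic to that of $X$ \cite[Chapter~11]{h2}, and the latter has no Hodge isometries other than $\pm1$, since $X$ is very general.

 We can therefore choose a nonsingular member $B$ to which Lemma~\ref{sp} applies. We take its origin $o$ so that $L\vert_{B}\simeq\mathcal{O}_{B}(do)$, and apply Section~\ref{bc} with $b=1$. Here $M\simeq L^{\otimes2}\vert_{B}\simeq\mathcal{O}_{B}(no)$. By Lemma~\ref{sp}, there is a point $p\in B$ such that
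 $$
 \mathcal{O}_{B}(dp)\simeq L\vert_{B},\qquad Z_{0}=np\in|M|\setminus H.
 $$
 The subscheme $Z_{0}$ is self-associated by Lemma~\ref{sal}, and the exact sequence
 $$
 0\longrightarrow\mathcal{O}_{X}(E)\longrightarrow I_{Z_{0}'}\otimes L\longrightarrow\mathcal{O}_{B}\longrightarrow0
 $$
 shows that $\delta(Z_{0})=1$. By Corollary~\ref{tr}, $Z_{0}$ extends to a holomorphic section $s\mapsto Z_{s}$ of $\mathcal{P}^{\circ}$ such that $Z_{s}$ is the base scheme of a pencil for $s\neq0$. The equalities (\ref{sa}) hold for all $s$, so the form (\ref{fo}) varies holomorphically, and $Z_{s}$ is self-associated for small $s$. By Proposition~\ref{par}, $\delta(Z_{s})$ is odd.

 We fix a small general $s$. At this pencil $\iota$ is transversal to $P^{\circ}$, so the pencil deforms to every surface near $(X_{s},L_{s})$ in $T_{0}$, and $\delta$ remains odd. The existence of a pencil whose base scheme lies in $P^{\circ}$ and has odd $\delta$ is a constructible condition on $T_{0}$. Hence it holds on a dense Zariski open subset. In the same way, by Remark~\ref{odd}, on a dense Zariski open subset there is a component $C$ of $R$ of multiplicity one such that the component $Y_{1}$ of $Y$ over $C$ has a base scheme in $P^{\circ}$ with $\delta=0$.

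 We take a surface of Picard number one in both open subsets. By Lemma~\ref{sal} and Proposition~\ref{par}, $\delta$ is even on the connected curve $Y_{1}\cap\iota^{-1}(P^{\circ})$. Hence $Y$ has a component $Y_{2}\neq Y_{1}$. Its image is a curve by Theorem~\ref{aet}, and it is not $C$, because $C$ has multiplicity one. Thus $R$ has at least two distinct components, and the number of the components is constant on $T_{0}$.
\end{proof}

\section{Periods of the flex divisor}\label{pe}
\begin{theorem}\label{ord}
 For a generic polarized K3 surface of degree $2d\geq4$, the flex divisor has a component of multiplicity one which is a constant cycle curve of order exactly $2d$.
\end{theorem}
The lower bound for the order comes from the Abel-Jacobi map, which was applied to the class (\ref{ka}) in \cite{h1}. We use it in the following form. We identify $H_{2}(X,\mathbf{Z})$ with $H^{2}(X,\mathbf{Z})$.
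\begin{lemma}\label{aj}
 Let $C\subset X$ be an integral curve with $m\kappa_{C}=0$, and let $\nu:\tilde{C}\rightarrow X$ be its normalization. Let $\gamma$ be a $1$-cycle on $\tilde{C}$, and let $D$ be a $2$-chain on $X$ with $\partial D=\nu_{*}\gamma$. Then there is $\zeta\in H_{2}(X,\mathbf{Z})$ such that
 $$
 m\int_{D}\omega=\int_{\zeta}\omega.
 $$
\end{lemma}
\begin{proof}
 Let $x_{0}\in X$ be a point of class $c_{X}$, and let $\varGamma_{\nu}$ be the graph of $\nu$. By the localization sequence, there are points $q_{i}\in\tilde{C}$ and divisors $D_{i}$ on $X$ such that
 $$
 K=m(\varGamma_{\nu}-\tilde{C}\times x_{0})-\sum_{i}q_{i}\times D_{i}
 $$
 is rationally equivalent to zero on $\tilde{C}\times X$. Its Abel-Jacobi invariant vanishes \cite{v}. Hence $K$ is the boundary of a $3$-chain $\varTheta$ over which every closed form of type $(3,0)+(2,1)$ has integral zero.

 Let $\theta:\tilde{C}\rightarrow\mathbf{R}/\mathbf{Z}$ be a smooth map whose regular fibers $\gamma_{r}$ are homologous to $\gamma$. For almost all $r$, the slice $\varTheta_{r}$ of $\varTheta$ over $\gamma_{r}$ is a $2$-chain, and with a suitable orientation its projection to $X$ has the boundary $m\nu_{*}\gamma_{r}$. The pull-back of $\omega$ is closed and vanishes on the curves in $K$, so $\int_{\varTheta_{r}}\omega$ does not depend on $r$ by Stokes' theorem. Since
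 $$
 \int_{0}^{1}\Bigl(\int_{\varTheta_{r}}\omega\Bigr)dr=\pm\int_{\varTheta}d\theta\wedge\omega=0,
 $$
 we have $\int_{\varTheta_{r}}\omega=0$. Let $Q$ be a $2$-chain on $\tilde{C}$ with $\partial Q=\gamma_{r}-\gamma$. Since $\nu^{*}\omega=0$, the cycle $\zeta=m(D+\nu_{*}Q)-\mathrm{pr}_{X*}\varTheta_{r}$ has the required period.
\end{proof}
We return to the family $\mathcal{X}\rightarrow S$ of Section~\ref{rc}. We denote by $[B]\in H_{2}(X_{s},\mathbf{Z})$ the parallel transport of the class of the rational curve $B$.
\begin{proposition}\label{per}
 For a small general $s$, there are a component $C_{s}$ of multiplicity one of the flex divisor of $X_{s}$, a loop on its normalization, and a $2$-chain $D$ on $X_{s}$ bounded by the image of this loop, such that
 \begin{equation}\label{pf}
  n\int_{D}\omega=\int_{[B]}\omega.
 \end{equation}
 This equality is preserved by the parallel transport along any path in $T_{0}$.
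\end{proposition}
\begin{proof}
 By Lemma~\ref{ex}, there is a small closed disc $D'_{0}\subset\varDelta_{B}$ which meets $H$ only at its center, and transversally there. Its boundary lies in the affine space $B^{(n)}\setminus H=\varPhi_{0}(N^{\oplus2})$, so it is $\varPhi_{0}(\gamma_{0})$ for a loop $\gamma_{0}$ in the central fiber of $\mathcal{Y}$. By Corollary~\ref{tr}, $\gamma_{0}$ deforms to a loop $\gamma_{s}$ in $\mathcal{Y}_{s}$. For a general $s$, this is a loop in the nonsingular part of $Y$. Since $\gamma_{0}$ passes through a point satisfying (\ref{gp}), the proof of Theorem~\ref{one} shows that $\gamma_{s}$ lies over a component $C_{s}$ of multiplicity one.

 Since $\mathcal{P}^{\circ}$ is smooth over $S$, the disc $D'_{0}$ deforms to a disc $D'_{s}$ in $P^{\circ}\subset X_{s}^{[n]}$ with the boundary $\varPhi_{s}(\gamma_{s})$. Let $D''_{s}$ be the cone over $\gamma_{s}$ in the vector space $N^{\oplus2}$. Then
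 $$
 \varSigma_{s}=D'_{s}-\varPhi_{s}(D''_{s})
 $$
 is a continuous family of $2$-cycles on $X_{s}^{[n]}$. The cycle $\varSigma_{0}$ lies in $B^{(n)}\simeq\mathbf{P}^{n}$ and has the intersection number one with $H$. Hence it is homologous to a line, for example to $\{p+p_{2}+\dots+p_{n}\mid p\in B\}$ with $p_{2},\dots,p_{n}$ fixed.

 Let $\mu:H^{2}(X_{s},\mathbf{C})\rightarrow H^{2}(X_{s}^{[n]},\mathbf{C})$ be the homomorphism induced by $v\mapsto\sum_{i}\mathrm{pr}_{i}^{*}v$. It commutes with the parallel transport, and $\mu[\omega]=[\omega^{[n]}]$ \cite{b}. By the description of $\varSigma_{0}$, we have $\int_{\varSigma_{s}}\mu(v)=\int_{[B]}v$ for all $v$. For a general $s$, the form $\varPhi_{s}^{*}\omega^{[n]}$ vanishes, because $\varPhi_{s}$ factors through $G$, which has no nonzero holomorphic $2$-forms. By Lemma~\ref{ch},
 $$
 \int_{[B]}\omega=\int_{\varSigma_{s}}\omega^{[n]}=\int_{D'_{s}}\omega^{[n]}=n\int_{\pi(D'_{s})}\omega.
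 $$
 This is (\ref{pf}) with $D=\pi(D'_{s})$.

 Since $\iota$ is transversal to $P^{\circ}$ along the loop, the loop and the two discs deform to every surface near $(X_{s},L_{s})$ in $T_{0}$, and the same computation applies there. Both sides of (\ref{pf}) are holomorphic in the parameters, the left side being a period of the relative cohomology of $\tilde{C}_{s}\rightarrow X_{s}$. The last assertion follows by analytic continuation.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{ord}]
 Let $(X',L')\in T_{0}$, and let $C$ be a component of multiplicity one of its flex divisor. The component of $Y$ over $C$ is birational to $C$. Hence the cycle $n[\eta]$ is the intersection of two members of $|L'|$ defined over $\mathbf{C}(C)$. Since $c_{1}(L')^{2}=nc_{X'}$ \cite{bv}, we have $n\kappa_{C}=0$.

 We take $s$ as in Proposition~\ref{per} and a path in $T_{0}$ from $(X_{s},L_{s})$ to $(X',L')$. Let $C$ and $\xi\in H^{2}(X',\mathbf{Z})$ be the transports of $C_{s}$ and $[B]$, and let $m$ be the order of $C$. By Lemma~\ref{aj} and (\ref{pf}), there is an integral class $\zeta$ such that $m\xi-n\zeta$ is orthogonal to $\omega$, that is,
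 $$
 m\xi-n\zeta\in\Pic(X').
 $$
 If $(\xi.v)=1$ for some $v$ in the transcendental lattice $\varLambda$ of $X'$, then it follows that $n$ divides $m$, and the theorem is proved. We show that the path can be chosen in this way.

 The lattice $\varLambda$ is primitive in $L'^{\perp}$ and has rank at least $2$, and the discriminant group of $L'^{\perp}$ is cyclic. Hence at most one elementary divisor of the inclusion $\varLambda\subset(L'^{\perp})^{\vee}$ is different from $1$, and there is $v\in\varLambda$ such that $(v.L'^{\perp})=\mathbf{Z}$.

 The sublattice $\mathbf{Z}[B]\oplus\mathbf{Z}L_{s}$ of $H^{2}(X_{s},\mathbf{Z})$ is primitive, since it is the transport of the Picard lattice of the central fiber. An even lattice of rank $2$ embeds primitively in the sum of two hyperbolic planes, and its primitive embedding in the K3 lattice is unique up to isometry \cite[Chapter~14]{h2}. Hence there is a hyperbolic plane orthogonal to $[B]$ and $L_{s}$. Let $(e,f)$ be its standard basis. Its orthogonal complement is unimodular, so it contains a vector $w$ with $(w.[B])=1$ and $(w.L_{s})=0$. For a suitable integer $k$, the vector $v'=w+e+kf\in L_{s}^{\perp}$ satisfies
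 $$
 v'^{2}=v^{2},\qquad(v'.L_{s}^{\perp})=\mathbf{Z},\qquad(v'.[B])=1.
 $$
 By the Torelli theorem, the monodromy group of $T_{0}$ consists of all the isometries which fix the polarization and preserve the components of the period domain. By Eichler's criterion \cite[Proposition~3.3]{ghs}, this group acts transitively on the vectors $y\in L_{s}^{\perp}$ of a given square with $(y.L_{s}^{\perp})=\mathbf{Z}$. Hence there is a path which transports $v'$ to $v$, and for this path $(\xi.v)=1$.
\end{proof}
Since the flex divisor is irreducible for $d=2$, we obtain the following.
\begin{corollary}\label{qu}
 The curve of hyperflexes of a generic quartic surface is a constant cycle curve of order exactly $4$.
\end{corollary}

\end{document}
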